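\documentclass[aps,preprint]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Existence and Uniqueness of Hairy Topological Black Holes of $(n+1)$-dimensional Einstein-Yang-Mills Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The black holes of Bostani and Dehghani have a hyperbolic horizon, a constant gauge profile and, above four dimensions, a divergent mass. We let the gauge profile $w$ depend on the radius and study the nonlinear equations for every $n\geq 3$, every coupling and every negative cosmological constant. For the gauge group $SO(n)$ we obtain a complete classification within this ansatz: there is exactly one black hole for each temperature $T>0$ and each boundary value $w_\infty\in\mathbb{R}$. The known solutions form the line $w_\infty=0$. All of these black holes have positive heat capacity and are radially stable. For the group $SO(n-1,1)$ we prove that uniqueness fails, and that every dimension admits infinitely many branches of purely magnetic hairy black holes with finite mass.
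\end{abstract}

\maketitle

\section{Introduction}

Einstein-Yang-Mills (EYM) gravity has been a standard testing ground for the no-hair conjecture since the discovery of its solitons \cite{BK} and colored black holes \cite{Bizon} (see \cite{VG} for a review). With a negative cosmological constant the hairy solutions come in continuous families, and some of them are stable \cite{Win,BH}. In more than four dimensions, the non-Abelian purely magnetic solutions with spherical symmetry have infinite mass \cite{OM,RT,Volkov}. Finite mass has been recovered by adding higher powers of the field strength \cite{RT} or an electric field \cite{MRT}.

A negative cosmological constant also allows hyperbolic horizons. Bostani and Dehghani \cite{BD} found exact EYM black holes of this kind in all dimensions by means of the Wu-Yang ansatz. These were extended to Gauss-Bonnet gravity \cite{DBP}, and related solutions with scalar fields have appeared recently \cite{AD}. In all of them the gauge profile is constant. Solutions with a radial profile were found numerically in four dimensions by van der Bij and Radu \cite{BR}, who observed that for each horizon radius the admissible horizon values of the gauge field fill a single interval. Baxter proved existence \cite{Bax1} and stability \cite{Bax2} results for $SU(N)$ in four dimensions, for large $|\Lambda|$ or near known solutions, and the phase space was explored numerically in \cite{BW}. The constructions without symmetry in \cite{CDK} are also perturbative. To our knowledge there is no global existence or uniqueness theorem for hairy topological EYM black holes, even for $SU(2)$ in four dimensions.

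In this paper we prove such a theorem in every dimension, with no small parameter. It places the solutions of \cite{BD} in a two-parameter family, shows that this family contains every black hole of the ansatz with gauge group $SO(n)$, and proves the observation of \cite{BR}. The main step is an a priori bound on the gauge field which makes the reduced action convex along every solution. We also show that the noncompact gauge group of \cite{BD} admits hairy black holes of finite mass.

Section \ref{Fiel} contains the field equations and the behavior of their solutions at the horizon and at infinity. The classification for $SO(n)$ is proved in Sec. \ref{Comp}, and the finite mass solutions for $SO(n-1,1)$ are constructed in Sec. \ref{Fin}. The last section discusses the scope of the results.

\section{Field equations\label{Fiel}}

Let $n\geq3$ and $e,l>0$, and write $d=n-1$ for the dimension of the horizon. The action is
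\begin{equation}
I=\int d^{n+1}x\sqrt{-g}\left[R+\frac{n(n-1)}{l^2}+\frac{e^2}{2}\,{\rm tr}\,F_{\mu\nu}F^{\mu\nu}\right],
\end{equation}
where $F=dA+A\wedge A$ is an $n\times n$ matrix in $so(n)$ or $so(n-1,1)$. We label these cases by $\epsilon=1$ and $\epsilon=-1$. The second is the theory of \cite{BD}, whose gauge group has $n(n-1)/2$ generators and is denoted there by $So(n(n-1)/2-1,1)$.

Let $\Sigma$ be the unit hyperbolic $d$-space or an oriented compact quotient of it, with orthonormal coframe $\theta$ and Levi-Civita connection $\omega$. We use the hyperbolic form of the standard magnetic ansatz \cite{BR,OM,RT},
\begin{equation}
ds^2=-\sigma^2f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma^2,\qquad
A=\begin{pmatrix}\omega& w\theta\\ -\epsilon w\theta^{T}&0\end{pmatrix},\label{Ans}
\end{equation}
where $f$, $\sigma$ and $w$ depend on $r$. The field strength is $F^{ab}=-(1+\epsilon w^2)\theta^a\wedge\theta^b$ and $F^{an}=w'dr\wedge\theta^a$. Define
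\begin{equation}
V=(1+\epsilon w^2)^2,\quad J=(d-1)w(1+\epsilon w^2),\quad
G(r,w)=\frac{(d+1)r^2}{l^2}-(d-1)\left(1+\frac{e^2V}{r^2}\right).
\end{equation}
The reduced Lagrangian is proportional to $\sigma[r^{d-2}G-(r^{d-1}f)'-2\epsilon e^2r^{d-2}fw'^2]$, and it gives
\begin{eqnarray}
\sigma'&=&2\epsilon e^2\sigma w'^2/r,\label{E1}\\
(r^{d-1}\sigma f)'&=&r^{d-2}\sigma G,\label{E2}\\
(r^{d-2}\sigma fw')'&=&r^{d-4}\sigma J.\label{E3}
\end{eqnarray}
The other field equations follow from the $O(d)$ symmetry and the Bianchi identity. Writing $f=-1+r^2/l^2-d\,m(r)/r^{d-1}$, one finds
\begin{equation}
m'=\frac{e^2}{d}\left[(d-1)r^{d-4}V+2\epsilon r^{d-2}fw'^2\right].\label{mass}
\end{equation}
If $m_\infty=m(\infty)$ is finite, the mass is $d^2{\rm Vol}(\Sigma)m_\infty/16\pi$.

The gauge potential of \cite{BD} keeps the position vector of the hyperboloid parallel, so it is gauge equivalent to $w\equiv0$. Then $\sigma=1$, and Eq. (\ref{E2}) gives the metric functions of \cite{BD} for either sign of $\epsilon$. By contrast, if $w$ is not constant the components $F^{an}$ generate the whole gauge algebra, and the solution does not reduce to a subgroup.

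By a \emph{black hole} we mean a smooth solution on $[r_h,\infty)$, $r_h>0$, with $f(r_h)=0$, $f'(r_h)>0$ and $f>0$ for $r>r_h$, such that $f/r^2\to1/l^2$, $\sigma\to1$, and $w$ has a finite limit $w_\infty$. With $w_h=w(r_h)$, its temperature is
\begin{equation}
T=\frac{\sigma(r_h)\,G(r_h,w_h)}{4\pi r_h}.\label{Temp}
\end{equation}
Integrating Eqs. (\ref{E2}) and (\ref{E3}) from the horizon gives
\begin{equation}
\frac{w'}{r}=\frac{\int_{r_h}^r r^{d-4}\sigma J\,dr}{\int_{r_h}^r r^{d-2}\sigma G\,dr}.\label{ratio}
\end{equation}
If $G(r_h,w_h)>0$, Eqs. (\ref{E1}) and (\ref{ratio}) define a contraction for $(w,\sigma)$ on a short interval. Thus, as in \cite{BFM}, the data $(r_h,w_h)$ determine a smooth local solution, unique up to a constant factor in $\sigma$, which depends smoothly on the data. We denote by ${\cal B}$ the set of data for which this solution is a black hole.

To describe infinity, let a dot denote $r\,d/dr$ and put $z=1/r$, $u=f/r^2$, $v=rw'$ and $g=z^2G$. The equations become the smooth autonomous system
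\begin{eqnarray}
&&\dot z=-z,\qquad \dot w=v,\qquad \dot\sigma=2\epsilon e^2z^2v^2\sigma,\nonumber\\
&&\dot u=g-(d+1)u-2\epsilon e^2z^2uv^2,\qquad \dot v=(2-g/u)v+z^2J/u.\label{aut}
\end{eqnarray}

\begin{lemma}\label{L1}
The set ${\cal B}$ is open, and $T$ and $w_\infty$ are smooth on it. As $r\to\infty$ one has $v=O(1/r)$, and $u,v,w,\sigma$ converge together with their derivatives with respect to the data, locally uniformly on ${\cal B}$. If $\hat\delta$ is the variation at fixed $r$ in a direction along which $\delta w_\infty=0$, then
\begin{equation}
\hat\delta u,\ \hat\delta v,\ \hat\delta w=O(r^{1-d}),\qquad \hat\delta\sigma=O(r^{-d-2}).\label{decay}
\end{equation}
\end{lemma}

\emph{Proof.} The points with $z=v=0$ and $u=1/l^2$ form a surface of equilibria of (\ref{aut}), with transverse eigenvalues $-1$, $-(d+1)$ and $1-d$. Every black hole tends to this surface, since (\ref{ratio}) gives $v\to0$. A normally attracting manifold of equilibria has an open basin, in which orbits converge exponentially to a limit that depends smoothly on the initial point, and their derivatives converge too \cite{Fen}. The equation for $v$ then gives $v=O(z)$.

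The variational system for $(\hat\delta u,\hat\delta v,\hat\delta w)$ is an integrable perturbation of a constant system with the distinct eigenvalues $-(d+1)$, $1-d$ and $0$. The eigenvector for $0$ is $(0,0,1)$. By Levinson's theorem \cite{CL}, it has a basis of solutions asymptotic to those of the constant system. Hence $\hat\delta w\to0$ forces the first estimate in (\ref{decay}). The second follows from $\ln\sigma=-2\epsilon e^2\int_r^\infty v^2r^{-3}dr$. $\Box$

\section{Topological Black Holes With Gauge Group $SO(n)$\label{Comp}}

In this section $\epsilon=1$. The function $G$ increases with $r$ and decreases with $|w|$. Let $r_0$ be the positive root of $G(r,0)=0$, which is the extremal radius of the solutions of \cite{BD}:
\[
r_0^2=\frac{(n-2)l^2}{2n}\left(1+\sqrt{1+\frac{4ne^2}{(n-2)l^2}}\right).
\]

\begin{theorem}\label{T1}
Let $\epsilon=1$, $n\geq3$ and $e,l>0$.

(i) For every $T>0$ and $w_\infty\in\mathbb{R}$ there is exactly one black hole of the form (\ref{Ans}). The map $(T,w_\infty):{\cal B}\to(0,\infty)\times\mathbb{R}$ is a diffeomorphism.

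(ii) No black hole has $r_h\leq r_0$. For each $r_h>r_0$ the admissible horizon values form one interval $|w_h|<w_c(r_h)$, where $0<w_c\leq(r_h^2/r_0^2-1)^{1/2}$. The map $w_h\mapsto w_\infty$ is an increasing diffeomorphism of this interval onto $\mathbb{R}$.

(iii) Every black hole has positive heat capacity at fixed $w_\infty$. None has an exponentially growing radial mode that preserves $w_\infty$.
\end{theorem}

\subsection{Bounds on the gauge field}

The equations are invariant under $w\to-w$, and $w_h=0$ gives $w\equiv0$. If $w_h>0$, Eq. (\ref{E3}) shows that $w'>0$ everywhere, as noted in \cite{BR}. Thus $|w_h|\leq|w|\leq|w_\infty|$, and Eq. (\ref{E1}) gives $\sigma\leq1$. We shall use the notation
\[
K=\frac{e^2fv^2}{r^2},\qquad U=\frac{e^2V}{r^2},\qquad \eta=\frac{wv}{1+w^2}.
\]

\begin{lemma}\label{L2}
Every black hole satisfies, for all $r\geq r_h$,
\begin{equation}
G\geq(d-1)w^2,\qquad (d-2)K\leq(d-1)U.\label{bounds}
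\end{equation}
The first inequality is equivalent to $1+w^2\leq r^2/r_0^2$.
\end{lemma}

\emph{Proof.} The case $w\equiv0$ is immediate, so let $w_h>0$. With $X=(1+w^2)/r^2$ we have
\[
G-(d-1)w^2=r^2\left[(d+1)/l^2-(d-1)(X+e^2X^2)\right],
\]
which is nonnegative exactly when $X\leq1/r_0^2$. Since $X\to0$ at infinity, $X$ attains its maximum, and it is enough to prove the first inequality there. We have $\dot X=2X(\eta-1)$. The Yang-Mills equation, in the form $f\dot v+(G-2f)v=J$, gives
\begin{equation}
f\dot\eta=(d-1)w^2-G\eta+f\left[2\eta+\eta^2\,\frac{1-w^2}{w^2}\right].
\end{equation}
At an interior maximum $\eta=1$ and $\dot\eta\leq0$, so $G\geq(d-1)w^2+f(1+w^{-2})$. If the maximum is at the horizon, then $0<\eta\leq1$ and $G\eta=(d-1)w^2$. The first inequality follows in both cases.

The second is trivial for $d=2$, so let $d\geq3$. Put $\kappa=(G+2K)/f$. The field equations give
\begin{equation}
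\dot G=2G+2(d-1)+4(d-1)U(1-\eta),\qquad \dot K=2(d-1)U\eta-(\kappa+d-3)K.\label{GK}
\end{equation}
Combining these with Eqs. (\ref{E1}) and (\ref{E2}), one obtains
\[
r\frac{d}{dr}\left\{r^{d-1}\sigma\left[G+2K-(d+1)f\right]\right\}=r^{d-1}\sigma\left[4K+2(d-1)+4(d-1)U\right]>0.
\]
The expression in braces is positive at the horizon, and therefore $\kappa>d+1$ for all $r>r_h$.

Now let $Y=K/U=f\eta^2/w^2$. The first inequality in (\ref{bounds}) gives $\kappa\geq G/f\geq(d-1)\eta^2/Y$. Since $\dot U=(4\eta-2)U$, Eq. (\ref{GK}) gives
\[
\frac{\dot Y}{Y}=\frac{2(d-1)\eta}{Y}-4\eta-(d-5)-\kappa .
\]
At a point where $Y=(d-1)/(d-2)$ this becomes
\[
\frac{\dot Y}{Y}=2(d-4)\eta-(d-5)-\kappa,\qquad \kappa\geq\max\{d+1,\,(d-2)\eta^2\}.
\]
For $0<\eta\leq1$ we have $2(d-4)\eta-(d-5)\leq\max\{5-d,\,d-3\}<d+1$. For $\eta\geq1$ we have
\[
(d-2)\eta^2-2(d-4)\eta+d-5=1+4(\eta-1)+(d-2)(\eta-1)^2>0.
\]
So $\dot Y<0$ at any such point. As $Y(r_h)=0$, the value $(d-1)/(d-2)$ is never reached. $\Box$

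\subsection{Variation of the solutions}

The next lemma controls the linearization about every black hole.

\begin{lemma}\label{L3}
Every nonzero variation $(\delta r_h,\delta w_h)$ in ${\cal B}$ with $\delta w_\infty=0$ satisfies $\delta T\,\delta r_h>0$.
\end{lemma}

\emph{Proof.} We use the area of the slices as a field, as is customary in two-dimensional dilaton gravity \cite{GKV}. Define
\[
\rho=r^d,\qquad x=\int_{r_h^d}^{\rho}\sigma\,d\rho,\qquad \mu=r^{d-1}\sigma^2f,\qquad q=w_x .
\]
The exterior is $0\leq x<\infty$, with $\mu(0)=0$ and $\mu_x(0)=4\pi T/d$. Let
\[
P(\rho,w)=\frac{G}{d\,r},\qquad Z(\rho)=2de^2r^{d-2},\qquad H(\rho,w,q,\mu)=\mu Zq^2-P .
\]
Since $\rho_x=1/\sigma$, Eqs. (\ref{E1})--(\ref{E3}) become $\rho_{xx}=-Zq^2$, $(\mu\rho_x)_x=P$ and $(2\mu Zq)_x=-P_w$. The first two give
\begin{equation}
\mu_x\rho_x=P+\mu Zq^2,\qquad\text{where}\quad\mu Zq^2=\frac{2K}{d\,r}.\label{constr}
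\end{equation}
Differentiating this relation and using the other two equations gives $\mu_{xx}=P_\rho-\mu Z_\rho q^2$. Thus
\begin{equation}
\rho_{xx}=-H_\mu,\qquad \mu_{xx}=-H_\rho,\qquad (H_q)_x=H_w .\label{Ham}
\end{equation}

Let $\delta$ denote the variation at fixed $x$. Because $H$ is linear in $\mu$, the linearization of (\ref{Ham}) implies
\begin{equation}
\Omega_x=Q,\qquad \Omega=\delta w\,\delta H_q-\delta\rho\,\delta\mu_x+\delta\mu\,\delta\rho_x ,\label{Om}
\end{equation}
where $Q$ is the Hessian of $H$ in $(\rho,w,q)$ at fixed $\mu$, evaluated on $(\delta\rho,\delta w,\delta q)$. Put $b=\delta\rho/(d\,\rho)=\delta r/r$. The Hessian of $r^k$, regarded as a function of $\rho$, is $k(k-d)r^kb^2$. Hence
\begin{eqnarray*}
Q&=&\mu Z\left[2\delta q^2+4(d-2)qb\,\delta q-2(d-2)q^2b^2\right]\\
&&+\frac{d-1}{d\,r}\left\{(d+1)\left(\frac{r^2}{l^2}+1\right)b^2+\frac{e^2}{r^2}\left[V_{ww}\delta w^2-6V_wb\,\delta w+3(d+3)Vb^2\right]\right\}.
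\end{eqnarray*}
Completing the squares, and using the second relation in (\ref{constr}), we obtain
\begin{eqnarray}
Q&=&2\mu Z\left[\delta q+(d-2)qb\right]^2+\frac{4(d-1)e^2}{d\,r^3}\left\{\delta w^2+3\left[w\,\delta w-(1+w^2)b\right]^2\right\}\nonumber\\
&&+\frac{d-1}{d\,r}\left\{G+2d+4\left[(d-1)U-(d-2)K\right]\right\}b^2 .\label{Q}
\end{eqnarray}
By Lemma \ref{L2} the last expression in braces is at least $2d$. So $Q\geq0$ everywhere. At $x=0$ we have $Q>0$, because $(\delta r_h,\delta w_h)\neq0$.

It remains to evaluate $\Omega$ at the two ends. At $x=0$ both $\delta\mu$ and $\delta H_q$ vanish, so $\Omega(0)=-(4\pi/d)\,\delta(r_h^d)\,\delta T$. At infinity we use $\delta=\hat\delta+\delta\rho\,\partial_\rho$ and the estimates (\ref{decay}). The variation
\[
\hat\delta x=-\sigma(r_h)\,\delta(r_h^d)+\int\hat\delta\sigma\,d\rho
\]
is bounded, and hence so is $\delta\rho=-\hat\delta x/\sigma$. From
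\[
H_q=4e^2r^{d-1}\sigma uv,\qquad \mu=r^{d+1}\sigma^2u,\qquad \rho_x=\frac1\sigma,\qquad \mu_x=\frac{\sigma(G+2e^2uv^2)}{d\,r},
\]
and Eq. (\ref{Ham}), we then find
\[
\delta w=O(r^{1-d}),\quad \delta H_q=O(1),\quad \delta\mu=O(r^2),\quad \delta\rho_x=O(r^{-d-2}),\quad \delta\mu_x=O(r^{1-d}).
\]
Thus $\Omega=O(r^{1-d})$ tends to zero, and integration of (\ref{Om}) gives
\begin{equation}
\frac{4\pi}{d}\,\delta(r_h^d)\,\delta T=\int_0^\infty Q\,dx>0.\qquad\Box\label{main}
\end{equation}

\subsection{Existence and uniqueness}

We first show that black holes cannot degenerate while $w_\infty$ stays bounded and the horizon stays regular. For a solution with $G>0$ and $0\leq w\leq W$, Eqs. (\ref{ratio}) and (\ref{E1}) give
\begin{equation}
0\leq\frac{w'}{r}\leq C\equiv\sup\frac{J}{r^2G},\qquad 0\leq\ln\frac{\sigma(r)}{\sigma(r_h)}\leq2e^2CW.\label{sig}
\end{equation}

\begin{lemma}\label{L4}
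Suppose that a sequence in ${\cal B}$ with $|w_\infty|\leq W$ converges to $(r_*,w_*)$, and that $G(r_*,w_*)>0$. Then $(r_*,w_*)\in{\cal B}$.
\end{lemma}

\emph{Proof.} If $w_*=0$, the limiting solution has $w\equiv0$ and $G>0$, and is one of the black holes of \cite{BD}. Let $w_*>0$, and consider the maximal interval on which the solution with data $(r_*,w_*)$ is regular with $f>0$. By continuous dependence and Lemma \ref{L2}, it satisfies $w_*\leq w\leq W$ and $G\geq(d-1)w^2$ there. So (\ref{sig}) holds with $C\leq(1+W^2)/(w_*r_*^2)$.

Thus $w'/r$ and $\ln\sigma$ are bounded, while $r^{d-1}\sigma f$ increases by Eq. (\ref{E2}). The solution therefore extends to all $r$. The monotone bounded functions $w$ and $\sigma$ converge, and Eq. (\ref{E2}) gives $f/r^2\to1/l^2$. $\Box$

We now prove part (i) of Theorem \ref{T1}. By Lemma \ref{L3}, the differential of $\Phi=(T,w_\infty)$ has no kernel, so $\Phi$ is a local diffeomorphism.

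To see that $\Phi$ is proper, take a sequence with $|w_\infty|\leq W$ and $0<T_1\leq T\leq T_2$. Since $G(r_h,0)\geq G(r_h,w_h)>0$, we have $r_h>r_0$. For large $r_h$ we have $G\geq r^2/l^2$ on the whole exterior, so $C=O(r_h^{-4})$ and $\sigma(r_h)\to1$ by (\ref{sig}). Equation (\ref{Temp}) would then give $T\to\infty$, so $r_h$ is bounded. Also $|w_h|\leq W$, and (\ref{Temp}) with $\sigma\leq1$ gives $G(r_h,w_h)\geq4\pi T_1r_0$. By Lemma \ref{L4}, a subsequence converges in ${\cal B}$.

A proper local diffeomorphism into a connected manifold has the same finite number of preimages at every point. We count them over $(T,0)$. If $w_\infty=0$, then $w\equiv0$ and
\[
4\pi T=\frac{(d+1)r_h}{l^2}-\frac{d-1}{r_h}-\frac{(d-1)e^2}{r_h^3}.
\]
The right side increases strictly from $0$ to $\infty$ for $r_h>r_0$. The number of preimages is therefore one, which proves (i).

For part (ii), fix $r_h>r_0$ and consider $w_h\mapsto w_\infty$ on the open set of admissible $w_h$. Its derivative never vanishes, by Lemma \ref{L3} with $\delta r_h=0$. It is proper by Lemma \ref{L4}: a limit $w_*\neq0$ has $G(r_h,w_*)\geq(d-1)w_*^2>0$, and $G(r_h,0)>0$. The only preimage of $0$ is $0$, so the map is a diffeomorphism onto $\mathbb{R}$. Its domain is thus an interval, which is symmetric under $w_h\to-w_h$. The map is increasing because $w_\infty$ has the sign of $w_h$, and the bound on $w_c$ follows from Lemma \ref{L2}.

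\subsection{Thermodynamical properties and radial stability}

The entropy is $S={\rm Vol}(\Sigma)r_h^d/4$. Equation (\ref{main}) therefore says that $T(\partial S/\partial T)_{w_\infty}>0$. Together with (i) and (ii), this shows that at each fixed $w_\infty$ the temperature increases smoothly from $0$ to $\infty$ as $r_h$ runs from $r_0$ to $\infty$. There is no phase transition within this class of solutions.

By a radial mode we mean a linear perturbation of $f$, $\sigma$ and $w$ in (\ref{Ans}), with $\delta w=e^{\lambda t}\phi(r)$. We follow the usual reduction \cite{SZ,BR}. For $\lambda\neq0$ the $tr$ Einstein equation gives
\begin{equation}
\delta f=-4e^2fw'\delta w/r,\label{df}
\end{equation}
and Eq. (\ref{E1}) gives $(\delta\sigma/\sigma)'=4e^2w'\delta w'/r$. The Yang-Mills equation then becomes
\begin{equation}
-(r^{d-2}\sigma f\phi')'+\left[r^{d-4}\sigma J_w+4e^2(r^{d-3}\sigma fw'^2)'\right]\phi=-\lambda^2\frac{r^{d-2}}{\sigma f}\,\phi.\label{puls}
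\end{equation}

The potential in (\ref{puls}) has no evident sign, but Theorem \ref{T1}(ii) supplies a positive static solution. For a static variation, Eqs. (\ref{E1})--(\ref{E3}) show that $\sigma r^{d-1}\hat\delta f+4e^2r^{d-2}\sigma fw'\hat\delta w$ is independent of $r$. It vanishes if $\delta r_h=0$, so (\ref{df}) holds in this case too. Hence $\phi_0=\partial w/\partial w_h$, taken at fixed $r$ and $r_h$, solves (\ref{puls}) with $\lambda=0$.

At $w_h=0$ the potential is positive, and $\phi_0$ has no zeros. As $w_h$ varies in $(-w_c,w_c)$, we always have $\phi_0(r_h)=1$ and $\phi_0(\infty)=\partial w_\infty/\partial w_h>0$. Interior zeros are simple, so no zero can appear. Thus $\phi_0>0$ for every black hole.

Suppose that ${\rm Re}\,\lambda>0$. A mode that is regular on the future horizon behaves there as $(r-r_h)^{\lambda/4\pi T}$. If it preserves $w_\infty$, then $\phi$ and $r\phi'$ are $O(r^{1-d})$ at infinity. Writing $\phi=\phi_0\chi$, we may integrate (\ref{puls}) by parts without boundary terms:
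\[
\int r^{d-2}\sigma f\phi_0^2|\chi'|^2dr+\lambda^2\int\frac{r^{d-2}}{\sigma f}\,\phi_0^2|\chi|^2dr=0 .
\]
For $\phi\neq0$ this makes $\lambda^2$ real and nonpositive, a contradiction. The proof of Theorem \ref{T1} is complete.

\section{Finite Mass Solutions With Gauge Group $SO(n-1,1)$\label{Fin}}

For $\epsilon=1$ we have $V\geq1$, and Eq. (\ref{mass}) shows that every black hole with $n\geq4$ has infinite mass. For $\epsilon=-1$, the theory of \cite{BD}, the connection with $w=1$ is flat, and the divergence can be avoided.

\begin{theorem}\label{T2}
Let $\epsilon=-1$, $n\geq3$ and $e,l>0$. There is a sequence $1=\beta_0>\beta_1>\cdots$, independent of $e$ and $l$ and converging to $(n-2)/n$, with the following property. For each $j$ and every sufficiently small $a\neq0$ there is a black hole of finite mass with
\[
w_h=1+a,\qquad w_\infty=1,\qquad r_h^2/l^2=\beta_j+O(a),
\]
for which $w-1$ has exactly $j$ zeros. On the branch $j=0$,
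\begin{equation}
\frac{r_h^2}{l^2}=1+\frac{3a}{n}+O(a^2),\qquad m_\infty=\frac{3l^{n-2}a}{n(n-1)}+O(a^2).\label{branch}
\end{equation}
\end{theorem}

We prove this by bifurcation from a simple eigenvalue \cite{CR}. The mechanism resembles the condensation of a scalar field on cold hyperbolic black holes \cite{DMRS,BM}. Here the effective mass is fixed by the Yang-Mills interaction.

Put $s=r/r_h$, $\beta=r_h^2/l^2$ and $\psi=w-1$. In this section a prime denotes $d/ds$. Equation (\ref{E3}) reads
\begin{equation}
(s^{d-2}\sigma f\psi')'+(d-1)s^{d-4}\sigma w(1+w)\psi=0.\label{psi}
\end{equation}
For $a=0$ we have $w\equiv1$ and $\sigma=1$, and the metric is the vacuum black hole
\[
f_\beta=\beta s^2-1-(\beta-1)s^{1-d},\qquad \beta>\beta_c=\frac{d-1}{d+1}.
\]
By Lemma \ref{L1}, nearby data also give black holes, and $w_\infty-1=a\Psi(\beta,a)$ with $\Psi$ smooth. Moreover, $\Psi_0(\beta)\equiv\Psi(\beta,0)$ equals $\phi_\beta(\infty)$, where $\phi_\beta$ is the regular solution of
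\begin{equation}
(s^{d-2}f_\beta\phi')'+2(d-1)s^{d-4}\phi=0,\qquad \phi(1)=1.\label{lin}
\end{equation}

We need one fact about large $s$. Regard (\ref{psi}) as a linear equation for $\psi$ with given coefficients; this includes (\ref{lin}). Its solution $y$ with $y(s_1)=1$ and $y'(s_1)=0$ changes by $O(s_1^{-2})$ on $[s_1,\infty)$, and $sy'\to0$. So $y$ is positive with a positive limit if $s_1$ is large, locally uniformly in $(\beta,a)$. Every solution satisfies
\begin{equation}
(\psi/y)'=\frac{\rm const}{s^{d-2}\sigma fy^2}.\label{tail}
\end{equation}
A nonzero solution thus has at most one zero in $[s_1,\infty]$, the point at infinity included. If it vanishes at infinity, then $\psi\sim cs^{1-d}$ and $\psi'\sim(1-d)cs^{-d}$ with $c\neq0$.

Suppose that $\Psi_0(\beta)=0$, so that $\phi_\beta\sim cs^{1-d}$. Differentiate (\ref{lin}) with respect to $\beta$, multiply by $\phi_\beta$ and integrate. The only surviving boundary term is at infinity, and one finds
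\begin{equation}
(d-1)\beta c\,\frac{d\Psi_0}{d\beta}=\int_1^\infty s^{d-2}(s^2-s^{1-d})\,\phi_\beta'^2\,ds>0.\label{trans}
\end{equation}
Hence all zeros of $\Psi_0$ are simple.

Let $N(\beta)$ be the number of zeros of $\phi_\beta$ in $(1,\infty)$. By (\ref{tail}), it is locally constant where $\Psi_0\neq0$. Near a zero of $\Psi_0$, the function $\phi_\beta$ has a zero in $(s_1,\infty)$ exactly when $\Psi_0$ and $c$ have opposite signs. By (\ref{trans}), $N$ therefore keeps its value just above a zero of $\Psi_0$, and is larger by one just below it.

At $\beta=1$ we have $f_\beta=s^2-1$, and (\ref{lin}) has the exact solution $\phi_1=s^{1-d}$. So $\Psi_0(1)=0$ and $N(1)=0$. At the other end,
\[
f_{\beta_c}=(d-1)(s-1)^2+O\big((s-1)^3\big).
\]
Near $s=1$ the limiting equation is then comparable to the Euler equation $((s-1)^2\phi')'+2\phi=0$. It oscillates infinitely often, because $2>1/4$. Continuous dependence on compact intervals and Sturm's separation theorem give $N(\beta)\to\infty$ as $\beta\to\beta_c$. The zeros of $\Psi_0$ thus form a sequence $1=\beta_0>\beta_1>\cdots\to\beta_c$, with $N(\beta_j)=j$.

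By (\ref{trans}) and the implicit function theorem, there are smooth functions $\beta_j(a)$ with $\beta_j(0)=\beta_j$ and $\Psi(\beta_j(a),a)=0$. The corresponding black holes have $w_\infty=1$. On $[1,s_1]$ the function $\psi/a$ is $C^1$-close to $\phi_{\beta_j}$, and by (\ref{tail}) it has no finite zero beyond $s_1$. So it has exactly $j$ zeros. Equation (\ref{tail}) also gives
\begin{equation}
|\psi|+|s\psi'|\leq{\rm const}\,|a|\,s^{1-d}.\label{fall}
\end{equation}
The two terms in (\ref{mass}) are therefore $O(a^2r^{-d-2})$ and $O(a^2r^{-d})$. Both are integrable, so the mass is finite, and
\[
m_\infty=r_h^{d-1}(\beta-1)/d+O(a^2).
\]
Likewise $\sigma=1+O(a^2r^{-2d})$, so the metric has the standard anti-de Sitter falloff.

To obtain (\ref{branch}), multiply (\ref{psi}) by $\phi_1$, multiply (\ref{lin}) at $\beta=1$ by $\psi$, subtract and integrate:
\[
\int_1^\infty s^{d-2}(\sigma f-f_1)\psi'\phi_1'\,ds=(d-1)\int_1^\infty s^{d-4}\left[\sigma(2\psi+3\psi^2+\psi^3)-2\psi\right]\phi_1\,ds .
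\]
Here $\sigma f-f_1=(\beta-1)(s^2-s^{1-d})+O(a^2s^2)$ and $\psi/a\to\phi_1$. We divide by $a^2$ and let $a\to0$, which (\ref{fall}) permits by dominated convergence. The result is
\[
\frac{d^2-1}{2d}\,\frac{d\beta_0}{da}\bigg|_{a=0}=\frac{3(d-1)}{2d}.
\]
The slope is thus $3/n$, which gives (\ref{branch}) and completes the proof of Theorem \ref{T2}.

By (\ref{branch}), every sufficiently small nonzero mass, of either sign, is carried by both a vacuum black hole and a hairy one, with the same flat connection at infinity. Each solution of Theorem \ref{T2} also shares its values of $T$ and $w_\infty$ with a vacuum black hole. The uniqueness statement of Theorem \ref{T1} therefore fails for $SO(n-1,1)$ in every dimension.

\section{Closing Remarks}

We have shown that the topological black holes of \cite{BD} are the $w_\infty=0$ members of a family of $SO(n)$ black holes labeled globally by the temperature and the boundary value of the gauge field. The family exhausts the black holes of the ansatz (\ref{Ans}), and all its members have positive heat capacity and are radially stable. For $n=3$ this removes the restriction to large $|\Lambda|$ or to a neighborhood of known solutions from the existence theory of hyperbolic $SU(2)$ black holes, and adds uniqueness. For $n\geq4$ the mass of these solutions diverges. With the gauge group $SO(n-1,1)$, on the other hand, finite mass is possible in every dimension, without an electric field or higher order terms in the action.

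These results have definite limits. Uniqueness and stability are proved within the ansatz (\ref{Ans}), and we make no claim about perturbations that depend on the position on the horizon or excite other components of the gauge field. The branches of Theorem \ref{T2} are constructed only near their bifurcation points. They also rely on the indefinite metric of the noncompact gauge algebra, and violate the null energy condition wherever $w'\neq0$ outside the horizon. It would be of interest to continue these branches globally, and to find out whether the convexity in Eq. (\ref{Q}) extends to gauge groups with several radial functions, such as $SU(N)$.

\begin{thebibliography}{99}
\bibitem{BK} R. Bartnik and J. McKinnon, Phys. Rev. Lett. {\bf 61}, 141 (1988).
\bibitem{Bizon} P. Bizo\'n, Phys. Rev. Lett. {\bf 64}, 2844 (1990).
\bibitem{VG} M. S. Volkov and D. V. Gal'tsov, Phys. Rep. {\bf 319}, 1 (1999).
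\bibitem{Win} E. Winstanley, Class. Quantum Grav. {\bf 16}, 1963 (1999).
\bibitem{BH} J. Bjoraker and Y. Hosotani, Phys. Rev. D {\bf 62}, 043513 (2000).
\bibitem{OM} N. Okuyama and K. Maeda, Phys. Rev. D {\bf 67}, 104012 (2003).
\bibitem{RT} E. Radu and D. H. Tchrakian, arXiv:gr-qc/0508033.
\bibitem{Volkov} M. S. Volkov, arXiv:hep-th/0612219.
\bibitem{MRT} R. Manvelyan, E. Radu and D. H. Tchrakian, Phys. Lett. B {\bf 677}, 79 (2009).
\bibitem{BD} N. Bostani and M. H. Dehghani, arXiv:0908.0661.
\bibitem{DBP} M. H. Dehghani, N. Bostani and R. Pourhasan, arXiv:0908.0663.
\bibitem{AD} L. Avil\'es and B. Diez, arXiv:2604.25844.
\bibitem{BR} J. J. van der Bij and E. Radu, arXiv:gr-qc/0107065.
\bibitem{Bax1} J. E. Baxter, Gen. Relativ. Gravit. {\bf 47}, 1829 (2015), arXiv:1403.0171.
\bibitem{Bax2} J. E. Baxter, arXiv:1507.03127.
\bibitem{BW} J. E. Baxter and E. Winstanley, Phys. Lett. B {\bf 753}, 268 (2016).
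\bibitem{CDK} P. T. Chru\'sciel, E. Delay and P. Klinger, Class. Quantum Grav. {\bf 35}, 035007 (2018).
\bibitem{BFM} P. Breitenlohner, P. Forg\'acs and D. Maison, Commun. Math. Phys. {\bf 163}, 141 (1994).
\bibitem{Fen} N. Fenichel, J. Differential Equations {\bf 31}, 53 (1979).
\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap. 3, Sec. 8.
\bibitem{GKV} D. Grumiller, W. Kummer and D. V. Vassilevich, Phys. Rep. {\bf 369}, 327 (2002).
\bibitem{SZ} N. Straumann and Z. H. Zhou, Phys. Lett. B {\bf 243}, 33 (1990).
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).
\bibitem{DMRS} O. J. C. Dias, R. Monteiro, H. S. Reall and J. E. Santos, JHEP {\bf 11}, 036 (2010).
\bibitem{BM} A. Belin and A. Maloney, arXiv:1412.0280.
\end{thebibliography}

\end{document}
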